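\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\setlist{noitemsep}

\newcommand{\Prism}{{\mathbbl{\Delta}}}
\newcommand{\Pbar}{\overline{\Prism}}
\newcommand{\Pack}{\underline{\,\Prism\,}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\OC}{\mathcal{O}_{\mathbf{C}_p}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ol}{\overline}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dq}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
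\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{construction}[theorem]{Construction}

\title{Descent for prismatic cohomology relative to $\delta$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine which maps of finite type between Noetherian $F$-finite $\delta$-pairs have universal
descent for prismatic cohomology. The answer is a valuative condition on the first homology of the
cotangent complex; it involves neither flatness nor syntomicity. We also show that flat descent is
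false in general, even at a quasisyntomic ring: there is a faithfully flat algebra over $\OC/p$ along
which Fontaine's ring $A_{\mathrm{crys}}$ does not descend.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The prismatic package $\Pack_{R/A}$ of an algebra $R$ over a $\delta$-ring $A$ was constructed by
Antieau, Krause, and Nikolaus~\cite{akn} as a common extension of relative and absolute prismatic
cohomology~\cite{prisms,apc}. It has two halves:
\begin{enumerate}
\item[(a)] the Hodge--Tate towers $\Prism^{[\star]}_{R/A}\{i\}$, which include the prismatic
cohomology $\Prism_{R/A}$ itself;
\item[(b)] the Nygaard-complete Frobenius twists
$\mathrm{N}^{\geq\star}\widehat{\Prism}^{(1)}_{R/A}\{i\}$.
\end{enumerate}
Parts (5) and (6) of the main theorem \cite[Thm.~1.2]{akn} say that the package has quasisyntomic
descent in $R$ and quasismooth descent in $A$, provided that $(A,R)$ is relatively quasisyntomic.
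Half (b) needs no such hypotheses \cite[Cor.~6.11]{akn}. Half (a) is assembled from the exterior
powers of the cotangent complex by an infinite \emph{increasing} filtration, whose colimit need not
commute with totalizations. The aim of this paper is to find out what descent the full package has.

By a \emph{pair} $X=(A,R)$ we mean an animated $\delta$-ring $A$ with an animated $A$-algebra $R$.
We define the package on pairs by extending it along sifted colimits from finitely presented free
$\delta$-pairs; by \cite[Thm.~1.2(4)]{akn} this changes nothing for bounded $\delta$-pairs. Write
\[
\ol R=R\otimes^{\LL}_{\bZ}\bF_p,\qquad R_0=\pi_0\ol R,\qquad \LL_X=\LL_{R/A}\otimes_R\ol R .
\]
A functor $F$ \emph{has descent} along $f\colon X\to Y$ if $F(X)\simeq\Tot F(Y^\bullet)$, where
$Y^\bullet$ is the \v Cech nerve. The package has descent if all the objects in (a) and (b) do.

\begin{definition}
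Let $f\colon X=(A,R)\to Y=(B,S)$ be a map of pairs.
\begin{itemize}
\item $X$ is \emph{tame} if $\pi_0\LL_X$ is a finitely generated $R_0$-module.
\item $X$ is \emph{finite} if $R_0$ is Noetherian and $F$-finite and
$\pi_i(\LL_X\otimes_{\ol R}R_0)$ is finitely generated for $i=0,1$.
\item $f$ is a \emph{prismatic cover} if $X$ and $Y$ are tame and the package has descent along
$Z\to Z\otimes_XY$ for every tame pair $Z$ under $X$.
\item A point of $\Spec S_0$ with residue field $\kappa$ is \emph{good} if
$\pi_1(\LL_X\otimes\kappa)\to\pi_1(\LL_Y\otimes\kappa)$ is injective.
\end{itemize}
\end{definition}

A pair is tame whenever $R_0$ is $F$-finite, for instance semiperfect. If $A$ and $R$ are Noetherian
with $F$-finite reductions modulo $p$, then $(A,R)$ is finite, because $F$-finite Noetherian rings
are quotients of regular ones \cite[Rem.~13.6]{gabber}.

\subsection{Results}

\begin{theorem}\label{thm:intro}
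Let $f\colon X=(A,R)\to Y=(B,S)$ be a map of pairs.
\begin{enumerate}
\setlength\itemsep{.6em}
\item[{\em (1)}] {\em Classification of covers (Theorem~\ref{thm:class}):} if $X$ and $Y$ are finite
and $S_0$ is of finite type over $R_0$, the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] $f$ is a prismatic cover;
\item[{\em (b)}] every map $R_0\to V$ to a valuation ring with algebraically closed fraction field
extends to a map $S_0\to V$ such that the image of $\Spec V$ consists of good points;
\item[{\em (c)}] there is an $h$-cover $R_0\to T$ which factors through $S_0$ in such a way that the
image of $\Spec T$ consists of good points.
\end{enumerate}
\item[{\em (2)}] {\em Covers of infinite type (Theorem~\ref{thm:class}):} if $X$ and $Y$ are finite,
$R_0\to S_0$ is faithfully flat, and all points are good, then $f$ is a prismatic cover.
\item[{\em (3)}] {\em Descent at tame pairs (Proposition~\ref{prop:tame}):} quasisyntomic descent in
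$R$ and quasismooth descent in $A$ hold at every tame pair, relatively quasisyntomic or not.
\item[{\em (4)}] {\em Failure without tameness (Proposition~\ref{prop:wild}):} both kinds of descent
fail at the bounded $\delta$-pair $(\bZ_p,\bF_p[a,b,x_1,x_2,\ldots]/(a,b)^2)$.
\item[{\em (5)}] {\em Failure of flat descent (Theorem~\ref{thm:fpqc}):} there is a faithfully flat
map $\OC/p\to S$ for which $A_{\mathrm{crys}}=\Prism_{\OC/p}\to\Tot\Prism_{S^\bullet}$ is not an
equivalence.
\end{enumerate}
\end{theorem}

The main points are (1) and (5). The simplest conceivable strengthening of
\cite[Thm.~1.2(5)]{akn} is flat descent with no hypothesis. Part (5) disproves this even when the
source is quasiregular semiperfect, and part (1) says exactly what holds under finiteness conditions.
We do not classify covers of non-Noetherian pairs.

The descent theorems of \cite{bms2,apc} and \cite[Prop.~3.15]{akn} assume that the cotangent complexes
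in the \v Cech nerve have Tor-amplitude in $[0,1]$, and then argue by coconnectivity. Tameness is the
hypothesis under which Bhatt and Lurie compare prismatic cohomology with the cohomology of the derived
prismatization \cite[Thm.~7.20]{blp}. Part (3) is a modest extension of what follows from that
comparison and \cite[Lem.~6.3]{blp}.

\subsection{Method}

Hodge--Tate cohomology modulo $p$ splits after pullback along Frobenius, as observed by Bhatt and by
Vologodsky; see Petrov~\cite{petrov}. We use this to reduce part (1) to a question about ordinary
divided power algebras. The key input is then the following analogue of the tensor-nilpotence theorem
of Hopkins and Neeman~\cite{neeman}.

\begin{theorem}[Nilpotence for divided powers (Theorem~\ref{thm:nilp})]
Let $N\to N'$ be a map of finitely generated modules over a Noetherian $\bF_p$-algebra which is
injective at every residue field. Then every connective $\Gamma(N)$-module descends along
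$\Gamma(N)\to\Gamma(N')$.
\end{theorem}

For part (5) we show that a graded algebra which is flat in a long enough range of weights maps,
after a small rescaling, to a faithfully flat algebra. The construction is in the spirit of the
algebra modifications of Hochster and Huneke~\cite{hh}.

\subsection{Applications}

Fixing $R$ or $A$ gives the following two statements, which are proved in Section~\ref{sec:descent}.

\begin{corollary}[Descent in the $\delta$-ring]\label{cor:base}
A map $(A,R)\to(B,R)$ of finite pairs is a prismatic cover if and only if
$\pi_1(\LL_{B/A}\otimes\kappa)\to\pi_1(\LL_{R/A}\otimes\kappa)$ is zero for every residue field
$\kappa$ of $R_0$.
\end{corollary}

\begin{corollary}[Descent in the ring]\label{cor:ring}
Let $A$ be a $\delta$-ring and let $A\to R\to S$ be maps of Noetherian rings with $F$-finite
reductions modulo $p$. If $R\to S$ is faithfully flat, or is an $h$-cover of finite flat dimension,
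then $(A,R)\to(A,S)$ is a prismatic cover.
\end{corollary}

\begin{example}
Over $A=\bZ_p$, the map $\bZ/p^2\to\bF_p$ is not a prismatic cover, since
$(p^2)/(p^3)\to(p)/(p^2)$ is zero. The Nygaard-complete half does have universal descent along it.
\end{example}

\begin{warning}
A good point in every fiber is not enough. Let $A=\bZ_p$, $R=\bF_p[g,z]/z^2$, and
$S=\bF_p[g,w]/w^2\times R/g$, where $z\mapsto gw$ in the first factor. The good points are those of
the second factor and those of the first with $g\neq0$. So condition (b) fails for the $g$-adic
valuation.
\end{warning}

\paragraph{Outline.}
Section~\ref{sec:covers} collects formal facts on descent. Section~\ref{sec:ht} relates the package to
divided power algebras, which are studied in Section~\ref{sec:gamma}. The positive results are proved
in Section~\ref{sec:descent} and the counterexamples are in Section~\ref{sec:counter}.

\paragraph{Notation.}
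We index homologically and write $M\dq g$ for the cofiber of $g$ on $M$. An \emph{$h$-cover} is a map
of finite type between Noetherian rings along which every map to a valuation ring with algebraically
closed fraction field extends; this is equivalent to the usual definition. Divided power algebras
$\Gamma(N)$ of discrete modules are underived.

\section{Covers}\label{sec:covers}

Let $D\to D'$ be a map of $\mathbf{E}_\infty$-rings with fiber $\iota\colon K\to D$. A $D$-module $M$
\emph{descends} if $M\simeq\Tot(M\otimes_DD'^\bullet)$. The fiber of
$M\to\Tot^{n-1}(M\otimes_DD'^\bullet)$ is $K^{\otimes n}\otimes_DM$ \cite[Prop.~2.14]{mnn}, so $M$
descends if and only if $\lim_nK^{\otimes n}\otimes_DM=0$. The map is \emph{descendable} if some
$\iota^{\otimes n}$ is null~\cite{mathew}. All modules descend along descendable maps and along
faithfully flat maps of connective rings.

\begin{remark}[Permanence]\label{rem:perm}
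Let $F$ be a functor on an $\infty$-category with pushouts, and consider the maps along all of whose
pushouts $F$ has descent. This class is stable under pushout and composition, and it contains $f$
whenever it contains some composite $g\circ f$. This is the standard bicosimplicial argument; see
\cite[Sec.~3]{lz}. We refer to these three properties as \emph{permanence}. Descendable maps also have
them \cite[Sec.~3.3]{mathew}.
\end{remark}

\begin{definition}[Covers]
A map $D\to D'$ of connective $\mathbf{E}_\infty$-rings is a \emph{cover} if every connective
$D$-module descends.
\end{definition}

Covers satisfy permanence, since a connective module $M$ is a retract of the algebra $D\oplus M$. The
map $D\to\pi_0D$ is a cover because $K^{\otimes n}$ is then $n$-connective. Hence $D\to D'$ is a cover
if and only if $\pi_0D\to\pi_0D'$ is one, and covers of discrete rings are stable under underived base
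change. Every $h$-cover is descendable \cite[Prop.~11.25]{witt}, and so is a cover.

\begin{definition}[Nil-injective maps]
A map $D\to D'$ of discrete rings is \emph{nil-injective} if there is an $n$ such that, for every
discrete $D$-algebra $E$, the kernel of $E\to\pi_0(E\otimes_DD')$ has vanishing $n$th power.
\end{definition}

Nil-injective maps evidently satisfy permanence. The next argument is a variant of one of
Emmanouil~\cite{emm}.

\begin{lemma}\label{lem:nil}
Let $D\to D'$ be a map of connective $\mathbf{E}_\infty$-rings and let $E_1,E_2,\ldots$ be connective
$D$-algebras such that $M=\bigoplus_nE_n$ descends. Then for some $n$ the kernel of
$\pi_0E_n\to\pi_0(E_n\otimes_DD')$ has vanishing $n$th power. In particular, covers are nil-injective
on $\pi_0$.
\end{lemma}

\begin{proof}
Otherwise there are $z_n\in\pi_0(K^{\otimes n}\otimes E_n)$ with nonzero image in $\pi_0E_n$ for all
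$n\geq1$. Set $z_0=0$. The tower $G_n=\pi_0(K^{\otimes n}\otimes M)$, with transition maps $\tau$, has
$\lim=\lim^1=0$. So there are $y_n\in G_n$ with $z_n=y_n-\tau y_{n+1}$. For fixed $a$, the
$E_a$-components of $(y_n)_{n>a}$ form a compatible sequence and therefore vanish. Thus the
$E_a$-component of $y_0$ is the image of $z_a$. It is nonzero for all $a$, which is impossible in a
direct sum.
\end{proof}

\section{Hodge--Tate cohomology modulo \texorpdfstring{$p$}{p}}\label{sec:ht}

Call a pair under $(\bZ,\bF_p)$ \emph{crystalline}. Crystalline pairs are generated under sifted
colimits by the pairs $(A,\ol A[x_1,\ldots,x_n])$ with $A$ a free $\delta$-ring. On these, $\Pbar$ is
Hodge--Tate cohomology relative to the prism $(A^\wedge_p,(p))$, by \cite[Thm.~1.2(1),(2)]{akn}.
Consequently $\Pbar_{R/A}$ has, for every crystalline pair, an exhaustive increasing multiplicative
filtration with graded pieces $\wedge^i\LL_{R/\ol A}[-i]$. It follows that $\Pbar$ takes colimits of
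crystalline pairs to colimits of $\mathbf{E}_\infty$-$\bF_p$-algebras, and that
$\Pbar_{\ol E/E}=\ol E$.

\begin{definition}
For a pair $X=(A,R)$ let $\ol X=(A,\ol R)$ and $H(X)=\Pbar(\ol X)$. Say that $X$ is \emph{unramified}
if $\pi_0\LL_X=0$, and in that case put $N_X=\pi_1\LL_X$. For $f\colon X\to Y=(B,S)$ put
$C_f=\cofib(\LL_X\otimes_{\ol R}\ol S\to\LL_Y)$.
\end{definition}

The graded pieces of $H(X)$ are $\wedge^i\LL_X[-i]$. By d\'ecalage, $H(X)$ is connective if $X$ is
unramified.

\begin{lemma}[Flatness]\label{lem:flat}
If $X$ is unramified, $\ol R\to\ol S$ is faithfully flat, and $C_f[-1]$ is flat over $\ol S$, then
$H(X)\to H(Y)$ is faithfully flat.
\end{lemma}

\begin{proof}
Let $\mathcal H\to\mathcal H'$ be the map of Rees algebras. They are nonnegatively graded and
$\mathcal H_0=\ol R$. A nonnegatively graded $\mathcal H$-module $\mathcal M$ has an exhaustive
increasing filtration with pieces $\mathcal H\otimes_{\ol R}(\mathcal M\otimes_{\mathcal H}\ol R)_j$:
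map $\mathcal H\otimes_{\ol R}\mathcal M_0$ to $\mathcal M$ and continue with the cofiber. By the
K\"unneth formula for Hodge cohomology,
$(\mathcal H'\otimes_{\mathcal H}\ol R)_j=\wedge^jC_f[-j]=\Gamma^j(C_f[-1])$. After inverting the Rees
parameter, $H(Y)$ is filtered with flat pieces $H(X)\otimes_{\ol R}\Gamma^j(C_f[-1])$, the first of
which is faithfully flat.
\end{proof}

The following is the Frobenius splitting of \cite{petrov}, in the form we need.

\begin{lemma}[Frobenius splitting]\label{lem:split}
Let $\varphi$ be the Frobenius of $\ol R$. There is a natural equivalence of
$\mathbf{E}_\infty$-algebras $\varphi^*H(X)\simeq\bigoplus_i\wedge^i\varphi^*\LL_X[-i]$. In
particular, for unramified $X$ there is a natural isomorphism
\[
\pi_0\varphi^*H(X)\cong\Gamma_{R_0}(\varphi^*N_X).
\]
\end{lemma}

\begin{proof}
Both sides preserve sifted colimits, so let $X$ be free; then $\varphi$ is flat. By
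\cite[Prop.~5.12, Thm.~6.4]{blp}, $H(X)$ is the cohomology of a gerbe $\mathcal G\to\Spec\ol R$ banded
by the divided power hull $\mathcal T^\sharp$ of the tangent bundle. Its points over an
$\ol A$-algebra $T$ are the $A$-algebra maps $R\to W(T)\dq p$. Since $FV=p$, the Witt vector Frobenius
induces a map $T=W(T)/V\to W(T)\dq p$ lifting the Frobenius of $T$. Moreover, the composite of the
$\delta$-map $A\to W(T)$ with $F$ is the $\delta$-map adjoint to $A\to T\xrightarrow{\varphi}T$. This
gives a natural section of $\varphi^*\mathcal G$, and so a natural equivalence
$\varphi^*\mathcal G\simeq B(\varphi^*\mathcal T)^\sharp$.

Scaling grades the cohomology of this classifying stack, with $\varphi^*\Omega^i[-i]$ in weight $i$.
A graded $\mathbf{E}_\infty$-algebra whose weight $i$ part lies in degree $-i$ is functorially
determined by its homotopy ring, which here is the exterior algebra. The last assertion is d\'ecalage.
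\end{proof}

\begin{lemma}[Adding a variable]\label{lem:variable}
For $r\in\pi_0R$, the map $(A,R)\to(A[x],R)$ with $\delta(x)=0$ and $x\mapsto r$ induces a descendable
map on $H$. If $(A,R)$ is crystalline, it also induces a descendable map on $\Pbar$.
\end{lemma}

\begin{proof}
Both maps are base changes of $H(\bZ,\bZ[x])\to H(\bZ[x],\bZ[x])$. We may pull back along the finite
free Frobenius of $\bF_p[x]$. By Lemma~\ref{lem:split} we get the augmentation of a graded algebra
concentrated in weights $0$ and $1$. The source is an extension of two modules over the target, so the
map is descendable.
\end{proof}

\begin{definition}[Hodge--Tate covers]
A map $X\to Y$ of tame pairs is a \emph{Hodge--Tate cover} if $\Pbar$ has descent along
$Z\to Z\otimes_{\ol X}\ol Y$ for every tame crystalline pair $Z$ under $\ol X$. Equivalently, every
such $\Pbar(Z)$ descends along $H(X)\to H(Y)$.
\end{definition}

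Tame pairs are closed under pushouts, so Hodge--Tate covers satisfy permanence.

\begin{lemma}[Reduction to $H$]\label{lem:package}
If $H$ has descent along $f$ and $\ol R\to\ol S$ is a cover, then the package has descent along $f$.
Hence a Hodge--Tate cover for which $\ol R\to\ol S$ is a cover is a prismatic cover. Conversely, every
prismatic cover is a Hodge--Tate cover.
\end{lemma}

\begin{proof}
Both halves of the package are complete and $p$-complete, so we can check descent on graded pieces
modulo $p$. Since $V(1)=p$ in $W(\bF_p)$, the diffracted Hodge complex of \cite[Const.~6.9]{akn}
reduces to $H$ modulo $p$. By \cite[Lem.~6.10]{akn}, $\Pbar\{i\}\dq p$ is therefore the fiber of a
natural endomorphism of $H$, and the Nygaard graded pieces modulo $p$ have natural finite filtrations
by shifts of the $\wedge^k\LL_X$. These statements extend from free pairs to all pairs. The
$\wedge^k\LL_X$ have descent by \cite[Lem.~3.14]{akn}. For the converse, note that
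$Z\otimes_{\ol X}\ol Y=Z\otimes_XY$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $f\colon X\to Y$ be a map of unramified pairs.
\begin{enumerate}
\item[{\em (i)}] If $H(X)\to H(Y)$ is a cover, then $f$ is a Hodge--Tate cover.
\item[{\em (ii)}] If $f$ is a Hodge--Tate cover, then $\pi_0H(X)\to\pi_0H(Y)$ is nil-injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Z$ be a tame crystalline pair under $\ol X$. Adding finitely many variables gives a map
$Z\to Z_1$, descendable on $\Pbar$, such that all $\Pbar(Z_1^m)$ are connective. Each $\Pbar(Z_1^m)$
descends along $H(X)\to H(Y)$. Totalizing the bicosimplicial object
$\Pbar(Z_1^\bullet)\otimes_{H(X)}H(Y^\bullet)$ in both orders shows that $\Pbar(Z)$ descends.

(ii) Let $X'=(A[x_r:r\in\pi_0R],R)$. By Lemma~\ref{lem:flat}, $H(X)\to H(X')$ is faithfully flat. By
permanence we may replace $f$ by its pushout to $X'$, and so assume that $X$ is \emph{surjective},
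meaning that $\pi_0A\to\pi_0R$ is onto.

We recall the animated prismatic envelope (compare \cite{mao}). Consider the pairs $X$ for which the
functor $E\mapsto\Map(X,(E,\ol E))$ on animated $\delta$-rings is corepresented by some $E$ such that
$H(X)\to\ol E$ is an equivalence. This class is closed under colimits. It contains
$(\bZ\{a\},\bZ\{a\})$. It contains $(\bZ\{a\},\bZ\{a\}/a)$, with $E=\bZ\{a/p\}$, because the prismatic
cohomology of a regular quotient is its prismatic envelope \cite[Ex.~7.9]{prisms}. These two pairs
corepresent $A$ and $\fib(A\to R)$, which jointly detect equivalences of surjective pairs, so they
generate the surjective pairs under colimits. Thus there is a map $\ol X\to(E,\ol E)$ with
$H(X)\simeq\ol E$.

Let $T_1,T_2,\ldots$ be discrete $\pi_0\ol E$-algebras. The square-zero extension
$E'=E\oplus\bigoplus_nT_n$ is a $\delta$-$E$-algebra: pull back the structure on $\pi_0E'$ given by
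$\delta(a+m)=\delta(a)-a^{p-1}m$. The pair $(E',\ol{E'})$ is tame, so
\[
\Pbar(E',\ol{E'})=\ol E\oplus\bigoplus_nT_n\otimes_E\ol E
\]
descends. As $\pi_0(T_n\otimes_E\ol E)=T_n$ and the $T_n$ were arbitrary, Lemma~\ref{lem:nil} gives the
claim.
\end{proof}

\section{Divided power algebras}\label{sec:gamma}

All rings in this section are $\bF_p$-algebras.

\subsection{Nilpotence}

Say that a map $\iota\colon K\to D$ of $D$-modules \emph{dies} in a $D$-algebra $D_1$ if the composite
$K\to D_1$ is null. Then $\iota\otimes M$ is null for every $D_1$-module $M$. Hence
$\iota^{\otimes c}\otimes M$ is null if $M$ has a filtration of length $c$ whose graded pieces are
$D_1$-modules.

\begin{lemma}\label{lem:scales}
Let $D$ be a ring, $g\in D$, and $\iota\colon K\to D$ a map in its derived category. Suppose that
$\iota$ dies in $D[1/g]$ and that $g^{\lfloor m/2\rfloor}\iota$ dies in $D\dq g^m$ for all $m\geq1$.
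Then $\iota^{\otimes9}$ is null.
\end{lemma}

\begin{proof}
Fix $M\geq1$. Over the polynomial ring $O=\bF_p[g]$, consider
\[
\eta\colon O\to O\oplus\bigoplus_{m=1}^MO/g^m,\qquad 1\mapsto(g^M,(g^{\lfloor m/2\rfloor})_m),
\]
with fiber $j\colon J\to O$. The hypothesis implies that $\iota$ factors through $j$ after base change
to $D\dq g^M$.

The cokernel of $\eta$ is $g$-power torsion, so $J$ is a finite sum of modules $O/g^\ell[-1]$. On such
a summand $j$ is a class $a\in\Ext^1_O(O/g^\ell,O)=O/g^\ell$. Since $\eta j$ is null, the first
component and the component $m=\min(\ell,M)$ show that $a$ is divisible by $g^v$ with
\[
v\geq\max(\ell-M,\ \tfrac12\min(\ell,M))\geq\ell/3 .
\]
On the summand of $J^{\otimes3}$ indexed by $\ell_1,\ell_2,\ell_3$, the map $j^{\otimes3}$ is therefore
a multiple of $g^{\min\ell_i}$, which kills that summand. So $j^{\otimes3}$ is null.

It follows that $\iota^{\otimes3}$ dies in $D_1=D[1/g]\times\prod_MD\dq g^M$. The derived completion
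$D^\wedge_g$ is the fiber of a map between two $D_1$-modules, and $\fib(D\to D^\wedge_g)$ is a
$D[1/g]$-module. So $D$ has a filtration of length $3$ by $D_1$-modules.
\end{proof}

\begin{lemma}\label{lem:onevariable}
Let $N=T/I$ be a cyclic module over a ring $T$ and let $g\in T$. The map
$D=\Gamma(N)\to D'=\Gamma(N\oplus N/g)$ induced by $(g,1)$ is descendable.
\end{lemma}

\begin{proof}
Let $q$ run over the powers of $p$. If $t$ generates $N$ and $t_q=\gamma_q(t)$, then
$D=T[t_q]_q/(t_q^p,I^{[q]}t_q)$. Present $N\oplus N/g$ as $(Nt\oplus Ns)/(gt-g^2s)$, where $s=(1,0)$.
Since $\Gamma$ preserves colimits, $D'$ is the underived tensor product over $D$ of the algebras
\[
D'_q=D[s_q]/(s_q^p,\ I^{[q]}s_q,\ g^qt_q-g^{2q}s_q).
\]
The fiber $\iota$ of $D\to D'$ dies in $D[1/g]=D'[1/g]$.

Fix $m\geq1$. Let $\mathfrak n$ be the ideal generated by the $t_q$ with $m/p^7\leq q<m$. There are at
most seven of these, so $\mathfrak n^{7p}=0$. Put $D_1=D/(g^m,\mathfrak n)$. Define $D$-linear maps
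$\rho_q\colon D'_q\to D_1$ as follows. If $q\geq m/p^7$, then $g^qt_q=0$ in $D_1$, and we take the ring
map $s_q\mapsto0$. If $q<m/p^7$, we set
\[
\rho_q(s_q^a)=g^{(p-1-a)q}t_q^a\qquad(0\leq a<p).
\]
This respects the relations $g^qt_qs_q^a=g^{2q}s_q^{a+1}$, including the one with $a=p-1$ since
$t_q^p=0$, and the relations $I^{[q]}s_q^a=0$ for $a\geq1$. The product of the $\rho_q$ is a $D$-linear
map $D'\to D_1$ sending $1$ to $g^\sigma$, where
\[
\sigma=(p-1)\sum_{q<m/p^7}q<m/p^6 .
\]
So $g^\sigma\iota$ dies in $D_1$.

The complex $D\dq g^m$ has two homotopy groups, so it has a filtration of length $14p$ by
$D_1$-modules. Hence $g^{14p\sigma}\iota^{\otimes14p}$ dies in $D\dq g^m$. As
$14p\sigma<14m/p^5<m/2$, Lemma~\ref{lem:scales} applies to $\iota^{\otimes14p}$.
\end{proof}

\begin{theorem}\label{thm:nilp}
Let $u\colon N\to N'$ be a map of finitely generated modules over a Noetherian ring $T$ such that
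$u\otimes\kappa$ is injective for every residue field $\kappa$. Then $\Gamma(N)\to\Gamma(N')$ is a
cover.
\end{theorem}

\begin{proof}
By permanence we may replace $T$ by an $h$-cover. If $(a_{kl})$ is a presentation matrix of $N$, then
$\prod_{i,j}T[y_{kl}]/(a_{ij}y_{kl}-a_{kl})$ is an $h$-cover, and over each factor one entry divides
all the others. By row and column operations and induction, we may assume that $N$ is a finite sum of
cyclic modules.

We construct $g_1,\ldots,g_r$ generating the unit ideal and, writing $I_j=(g_1,\ldots,g_j)$, maps
$\rho_j\colon N'\to N/I_{j-1}N$ with $\rho_ju=g_j$. Suppose that $I_{j-1}\neq T$. Choose $g$ whose class
in $T/I_{j-1}$ has prime annihilator $\fp$. A retraction of $u\otimes\kappa(\fp)$ gives, after clearing
denominators, a map $\rho\colon N'\to N/\fp N$ with $\rho u=h$ for some $h\notin\fp$. Put $g_j=gh$ and
$\rho_j=g\rho$. As $g_j\notin I_{j-1}$ and $T$ is Noetherian, the process stops.

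It now suffices to see that $\Gamma$ takes $(g_j)_j\colon N\to\bigoplus_{j=1}^rN/I_{j-1}N$ to a cover.
Since $N/I_rN=0$, this map is a composite of direct sums of identity maps with the maps
\[
(g_j,1)\colon N/I_{j-1}N\to N/I_{j-1}N\oplus N/I_jN .
\]
Treating one cyclic summand at a time, we obtain a composite of underived base changes of the maps of
Lemma~\ref{lem:onevariable}.
\end{proof}

\subsection{The converse}

In this subsection tensor products are underived unless we say otherwise. Let $R\to S$ be a map of
finite type between Noetherian rings, let $N$ and $N'$ be finitely generated modules over $R$ and $S$,
and let $u\colon N\otimes_RS\to N'$ be linear. Let $U\subseteq\Spec S$ be the set of points at which
$u\otimes\kappa$ is injective. It is constructible, being defined by an equation between the fiber
dimensions of $N$, $N'$, and $\mathrm{coker}\,u$.

\begin{lemma}[Lifting chains]\label{lem:chains}
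If $\Gamma_R(N)\to\Gamma_S(N')$ is nil-injective, then every chain
$\fp_0\subseteq\cdots\subseteq\fp_r$ of primes of $R$ lifts to a chain of primes in $U$.
\end{lemma}

\begin{proof}
Put $Z_{-1}=\Spec S$. Let $W_i$ be the set of points of $Z_{i-1}\cap U$ over $\fp_i$, let $Z_i$ be its
closure, and let $\fa_i$ be the radical ideal of $Z_i$. As $W_i$ is pro-constructible, every point of
$Z_i$ is a specialization of a point of $W_i$. So it suffices to show that $Z_r$ is nonempty.

A \emph{test algebra} is a graded $\Gamma_R(N)$-algebra $E$ which is finite as an $R$-module. Write
$E^+=E\otimes_{\Gamma_R(N)}\Gamma_S(N')$. Fix $n$ and set $\fp_{r+1}=\fp_r$. For $-1\leq i\leq r$ we
construct a test algebra $E_i$ and homogeneous elements $z_{i,1},\ldots,z_{i,n}\in E_i$ such that
\begin{enumerate}
\item[($\alpha$)] each $z_{i,k}$ is killed in $E_i^+$ by a power of $\fa_i$;
\item[($\beta$)] $z_{i,1}\cdots z_{i,n}$ is nonzero in $(E_i)_{\fp_{i+1}}$.
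\end{enumerate}
If $Z_r$ were empty, then the $z_{r,k}$ would lie in the kernel of $E_r\to E_r^+$ and have nonzero
product. As $n$ is arbitrary, this would contradict nil-injectivity.

Start with $E_{-1}=R$ and $z_{-1,k}=1$. For the inductive step let $\fp=\fp_i$. By Krull's intersection
theorem we may replace $E_{i-1}$ by $E_{i-1}/\fp^L$ for large $L$ without losing ($\beta$). Choose
$(\lambda_1,\ldots,\lambda_c)\colon N\to(R/\fp)^c$ which is an isomorphism over $\kappa(\fp)$. Given a
test algebra $E$ killed by $\fp^L$ and a power $q\geq L$ of $p$ exceeding all weights of $E$, put
\[
E\langle q\rangle=E[t_1,\ldots,t_c]/(t_1^p,\ldots,t_c^p),
\]
with the $t_a$ in weight $q$. Make it a test algebra by multiplying the image of $\sum_m\gamma_m(v)$
in $E$ by
\[
\prod_a\sum_{j<p}\frac{(\lambda_a(v)^qt_a)^j}{j!}.
\]
The defining relations of $\Gamma$ hold since $t_a^p=0$ and taking $q$th powers is additive. Then
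$\gamma_q(v)\mapsto\sum_a\lambda_a(v)^qt_a$, and neither $E$ nor $E^+$ changes in weights less than
$q$.

Iterate this on $E_{i-1}$ with $q_1<q_2<\cdots$ and variables $t_{e,a}$. The algebras stabilize in each
weight to a graded $\Gamma_R(N)$-algebra $E_\infty$, and some $\fa_{i-1}^m$ still kills the $z_{i-1,k}$
in $E_\infty^+$. Let $\sigma_e=\prod_at_{e,a}^{p-1}$. If $s\notin U$ lies over $\fp$, choose $v\neq0$
in the kernel of $u\otimes\kappa(s)$. Then $\gamma_{q_e}(v)$ is a nonzero linear form in the $t_{e,a}$,
so it divides $\sigma_e$. Hence every $\sigma_e$ vanishes in $E_\infty^+\otimes_S\kappa(s)$.

For $a\in\fa_i$ consider the Noetherian ring $T=(S/(\fa_{i-1}^m+\fp^LS))_\fp[1/a]$ and
$B=E_\infty^+\otimes_ST$. The points of $\Spec T$ lie over $\fp$ and outside $U$. So, for any $e$, the
colimit of
\[
B\xrightarrow{\sigma_e}B\xrightarrow{\sigma_{e+1}}B\to\cdots
\]
has vanishing derived fiber at each point of $\Spec T$, and is therefore zero \cite[Sec.~2]{neeman}.
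That is, some product $\Sigma=\sigma_e\cdots\sigma_{e'}$ vanishes in $B$. Letting $a$ run over
generators of $\fa_i$ and increasing $e'$, we find $h\in R\smallsetminus\fp$ and $m'$ with
$h\Sigma\fa_i^{m'}\subseteq\fa_{i-1}^mE_\infty^+$.

Choose $n$ such elements $h_k\Sigma_k$ using disjoint ranges of indices $e$, and put
$z_{i,k}=h_k\Sigma_kz_{i-1,k}$. Let $E_i$ be a finite stage of the iteration containing them. Then
($\alpha$) holds. After localizing at $\fp$, the product of the $z_{i,k}$ is the product of the
$z_{i-1,k}$ times a unit times a nonzero monomial in the $t_{e,a}$. This gives ($\beta$).
\end{proof}

\begin{proposition}[Lifting valuations]\label{prop:val}
If $\Gamma_R(N)\to\Gamma_S(N')$ is nil-injective, then every map $R\to V$ to a valuation ring with
algebraically closed fraction field extends to a map $S\to V$ carrying $\Spec V$ into $U$.
\end{proposition}

\begin{proof}
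Intersecting $V$ with the algebraic closure of the field generated by $R$, we may assume by
Abhyankar's inequality that $V$ has finitely many primes $0=\fp_0\subset\cdots\subset\fp_r$. The
hypothesis is inherited by every $R$-subalgebra $R'\subseteq V$ of finite type. By
Lemma~\ref{lem:chains}, the lifts of the chain $(\fp_i\cap R')_i$ to the preimage of $U$ form a
nonempty set, and it is compact in the constructible topology. In the limit we get a chain
$y_0\subset\cdots\subset y_r$ of primes of $S\otimes_RV$ lying over $U$ and over the $\fp_i$. Let $Y_i$
be the integral closed subscheme with generic point $y_i$.

We construct, by descending induction, a $V/\fp_i$-point $s_i$ of $Y_i$ whose image lies over $U$. The
residue fields of $V$ are algebraically closed, and a dense open subset of the generic fiber of $Y_i$
lies over $U$. This gives $s_r$.

Given $s_i$, let $O=V_{\fp_i}/\fp_{i-1}$. The generic point of $s_i$ is a rational point $z$ of the
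special fiber of $Y_{i-1}\otimes O$. Choose a nonzero function $h$ on $Y_{i-1}$ such that the locus
$h\neq0$ in the generic fiber lies over $U$. A valuation ring of the function field of $Y_{i-1}$
dominating the local ring at $z$ gives a point, over an extension of $O$, which reduces to $z$ and has
$h\neq0$. By model completeness of algebraically closed valued fields~\cite{robinson}, such a point
exists over $O$. Since $V/\fp_{i-1}=O\times_{\kappa(\fp_i)}V/\fp_i$, it glues with $s_i$ to give
$s_{i-1}$. Finally, $s_0$ is the required extension.
\end{proof}

\section{Descent theorems}\label{sec:descent}

\begin{theorem}[Classification of covers]\label{thm:class}
Parts {\em (1)} and {\em (2)} of Theorem~\ref{thm:intro} hold.
\end{theorem}

\begin{proof}
Choose finite sets of variables $x$ and $y$ such that $X_1=(A[x],R)$ and $Y_1=(B[x,y],S)$ are
unramified. These pairs are again finite. By Lemma~\ref{lem:variable} and permanence, $f$ is a
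Hodge--Tate cover if and only if $X_1\to Y_1$ is one. For a residue field $\kappa$ of $S_0$ there are
compatible exact sequences
\[
0\to\pi_1(\LL_X\otimes\kappa)\to N_{X_1}\otimes\kappa\to\kappa^{x},\qquad
0\to\pi_1(\LL_Y\otimes\kappa)\to N_{Y_1}\otimes\kappa\to\kappa^{x\sqcup y},
\]
so the two maps have the same good points. Put $N=\varphi^*N_{X_1}$ and $N'=\varphi^*N_{Y_1}$. The good
locus is then the set $U$ of points at which $N\otimes\kappa\to N'\otimes\kappa$ is injective. By
Lemma~\ref{lem:split} there is a commutative square
\[
\begin{array}{ccc}
\pi_0H(X_1)&\longrightarrow&\pi_0H(Y_1)\\
\downarrow&&\downarrow\\
\Gamma_{R_0}(N)&\longrightarrow&\Gamma_{S_0}(N').
\end{array}
\]
The vertical maps are base changes of the Frobenius maps of $R_0$ and $S_0$, which are $h$-covers.

Suppose that $T$ is a Noetherian $S_0$-algebra such that $R_0\to T$ is a cover and $\Spec T$ maps into
$U$. This is the situation of (c), and also that of (2) with $T=S_0$. Both maps in
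\[
\Gamma_{R_0}(N)\to\Gamma_T(N\otimes_{R_0}T)\to\Gamma_T(N'\otimes_{S_0}T)
\]
are covers, the second by Theorem~\ref{thm:nilp}. By permanence the top map of the square is a cover,
and so is $H(X_1)\to H(Y_1)$. By Proposition~\ref{prop:reduce}(i), $f$ is a Hodge--Tate cover. Also
$\ol R\to\ol S$ is a cover, since $\ol R\to T$ factors through it. So $f$ is a prismatic cover by
Lemma~\ref{lem:package}. This proves (2) and the implication (c)$\Rightarrow$(a).

Assume (a). By Lemma~\ref{lem:package} and Proposition~\ref{prop:reduce}(ii), the top map of the square
is nil-injective. The bottom map is a base change of the top map followed by a base change of the
relative Frobenius $S_0\otimes_{R_0,\varphi}R_0\to S_0$. The latter is an $h$-cover, hence
nil-injective by Lemma~\ref{lem:nil}. So the bottom map is nil-injective, and
Proposition~\ref{prop:val} gives (b).

Assume (b). Let $\{T_\alpha\}$ be the $S_0$-algebras of finite type whose spectra map into $U$. Since
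$U$ is constructible, each extension $S_0\to V$ provided by (b) factors through some $T_\alpha$. We
claim that finitely many $T_\alpha$ suffice for all $R_0\to V$. Otherwise, for each finite set of
indices there is a $V$ receiving no $R_0$-algebra map from the corresponding $T_\alpha$. A suitable
ultraproduct of these is a valuation ring with algebraically closed fraction field receiving no map
from any $T_\alpha$, contrary to (b). The product of these finitely many $T_\alpha$ is as in (c).
\end{proof}

\begin{proposition}[Descent at tame pairs]\label{prop:tame}
Suppose that $X$ is tame, $\ol R\to\ol S$ is faithfully flat, and $C_f$ has Tor-amplitude in $[0,1]$.
Then the package has descent along $f$ and along every pushout of $f$.
\end{proposition}

For a quasisyntomic cover of $R$ we have $C_f=\LL_{S/R}\otimes_S\ol S$, and for a quasismooth cover of
$A$ we have $C_f=\LL_{B/A}\otimes_B\ol R[1]$. So this proves Theorem~\ref{thm:intro}(3).

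\begin{proof}
Define $X_1$ and $Y_1$ as in the previous proof, now allowing $y$ to be infinite. The cofiber $C$ of
cotangent complexes for $X_1\to Y_1$ is the cofiber of a map from a free module to $C_f$, and
$\pi_0C=0$. So $C[-1]$ is flat. Thus $H(X)\to H(X_1)$ is descendable and $H(X_1)\to H(Y_1)$ is
faithfully flat, by Lemmas~\ref{lem:variable} and~\ref{lem:flat}. By permanence all modules descend
along $H(X)\to H(Y)$. Conclude by Lemma~\ref{lem:package}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:base} and~\ref{cor:ring}]
If $S=R$, condition (b) says that all points are good. The transitivity sequence for $A\to B\to R$
turns this into Corollary~\ref{cor:base}.

If $B=A$, the kernel of $\pi_1(\LL_{R/A}\otimes\kappa)\to\pi_1(\LL_{S/A}\otimes\kappa)$ is the image of
the composite
\[
\pi_2(\LL_{S/R}\otimes\kappa)\to\pi_2\LL_{\kappa/R}\to\pi_1(\LL_{R/A}\otimes\kappa).
\]
A theorem of Avramov \cite{avramov} (see also \cite{abm}) says that
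$\pi_2\LL_{\kappa/R}\to\pi_2\LL_{\kappa/S}$ is injective for a local map of Noetherian local rings of
finite flat dimension, where $\kappa$ is the residue field of the target. So the first map above is
zero and all points are good. Apply parts (1) and (2) of Theorem~\ref{thm:intro}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

For an $\bF_p$-algebra $R$, the de Rham comparison \cite[Prop.~5.2.5]{apc} identifies
$\Pbar_{R/\bZ_p}=\Prism_R\dq p$ with derived de Rham cohomology $\dR_R=\dR_{R/\bF_p}$. We use the
following test.

\begin{lemma}\label{lem:gray}
Let $D\to D'$ be a map of $\mathbf{E}_\infty$-rings with countable homotopy groups and fiber $K$. If
$D$ descends, then $\pi_0K^{\otimes n}\to\pi_0D$ is zero for large $n$.
\end{lemma}

\begin{proof}
The tower $\pi_0K^{\otimes n}$ has $\lim=\lim^1=0$. A tower of countable groups with $\lim^1=0$ is
Mittag--Leffler~\cite{gray}, and a Mittag--Leffler tower with $\lim=0$ is pro-zero.
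\end{proof}

\subsection{Infinitely many differentials}

\begin{proposition}\label{prop:wild}
Let $Q=\bF_p[a,b]/(a,b)^2$, $P=\bF_p[x_1,x_2,\ldots]$, and $R=Q\otimes P$. Then $\Pbar$ does not have
descent along $(\bZ_p,R)\to(\bZ_p,Q\otimes P_{\mathrm{perf}})$ or along
$(\bZ_p,R)\to(\bZ_p[x_1,x_2,\ldots],R)$.
\end{proposition}

\begin{proof}
In both cases the map on $\Pbar$ is $\dR_Q$ tensored with a map $\dR_P\to D'$ whose \v Cech nerve
consists of discrete rings. Let $K$ be the fiber of the latter map. Then $\Tot^{n-1}D'^\bullet$ lies in
degrees $>-n$, so $\pi_{-m}K^{\otimes n}$ surjects onto $\pi_{-m}\dR_P\neq0$ for $m\geq n$. On the
other hand $\pi_m\dR_Q\neq0$ for arbitrarily large $m$ \cite[Ex.~3.21]{bhatt}. Hence
$\pi_0(\dR_Q\otimes K^{\otimes n})\to\pi_0\dR_R$ is nonzero for all $n$, and Lemma~\ref{lem:gray}
applies.
\end{proof}

\subsection{Flattening}

Let $\Lambda$ be a ring and grade $\Lambda[x]$ by putting $x$ in weight $1$. A nonnegatively graded
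module over a graded ring is \emph{free below $n$} if it receives a map from a graded free module which
is bijective in weights less than $n$.

\begin{lemma}[Doubling]\label{lem:double}
Let $n>2N>0$ and let $G$ be a nonnegatively graded $\Lambda[x]$-algebra with $G_0=\Lambda$ which is
free below $n$. Then there is a map $G\to G^+$ of such graded algebras, with $G^+_0=\Lambda$, such that
$x^N=0$ in $G^+$ and $G^+$ is free below $2n-4N$ over $\Lambda[x]/x^N$. If $G$ is countable, so is
$G^+$.
\end{lemma}

\begin{proof}
Write $t=x^N$. We may assume that $G_{\geq n}=0$, so that $G=\bigoplus_g\Lambda[x]g/x^{n-|g|}$ for
homogeneous elements $g$, one of which is $1$. Let $\ell(g)=\min(N,n-|g|)$. The ideal $I=G_{\geq n-N}$
is killed by $t$, and
\[
I=\bigoplus_g\Lambda[x]b_g/x^{\ell(g)},\qquad b_g=x^{n-|g|-\ell(g)}g,\qquad
G/t=\bigoplus_g\Lambda[x]g/x^{\ell(g)}.
\]
Let $\rho\colon P=\bigoplus_gGe_g\to I$ send $e_g$ to $b_g$. Let $\Omega$ be its kernel, with weights
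lowered by $N$, so that $t\colon P\to\Omega$ preserves weights. Define
\[
G^+=\Sym_{G/t}(\Omega/t\Omega)\big/\big(\rho(a)-[ta]:a\in P\big),
\]
where $[ta]$ is the class in $\Omega/t\Omega$. As $\Omega$ lies in weights at least $n-2N>0$, we have
$G_0^+=\Lambda$, and in weights less than $2n-4N$ the algebra $G^+$ agrees with
\[
M=\mathrm{coker}\big(P\xrightarrow{(\rho,-t)}G/t\oplus\Omega/t\Omega\big).
\]

The $\Lambda[x]$-module $P$ is free below $2n-N$, with the $e_g$ part of a basis. Since the $b_g$
generate $I$ over $\Lambda[x]$, we can alter the remaining basis elements so that they lie in the
kernel of $\rho$. Let $P'$ be their span. In this range the kernel of $\rho$ is
$P'\oplus\bigoplus_g\Lambda[x]\omega_g$, where $\omega_g=x^{\ell(g)}e_g$. So in weights less than
$2n-2N$, the module $M$ is the sum of a shift of $P'/t$ and of the modules
\[
M_g=\big(\Lambda[x]g/x^{\ell(g)}\oplus\Lambda[x]\omega_g/x^N\big)\big/
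\big(b_g-x^{N-\ell(g)}\omega_g\big).
\]
If $\ell(g)=N$, the relation eliminates $\omega_g$ and $M_g$ is free over $\Lambda[x]/x^N$ on $g$.
Otherwise $b_g=g$, the relation eliminates $g$, and $M_g$ is free on $\omega_g$.
\end{proof}

From now on let $\Lambda=\OC/p$, which is a countable ring. Normalize the valuation by $v(p)=1$.

\begin{proposition}[Flattening]\label{prop:flatten}
For every $\xi\in\OC$ with $0<v(\xi)<1$ there is an $n_0$ with the following property. Every countable
nonnegatively graded $\Lambda[x]$-algebra $G$ with $G_0=\Lambda$ which is free below $n_0$ admits a
$\Lambda$-algebra map to a countable faithfully flat $\Lambda$-algebra sending $x$ to $\xi$.
\end{proposition}

\begin{proof}
Choose $\xi_0=\xi,\xi_1,\ldots$ with $v(\xi_j)=v(\xi)/(j+1)$ and let $\lambda_j=\xi_j/\xi_{j+1}$. Then
$\lambda_j^{N_j}=0$ in $\Lambda$ for $N_j=\lceil(j+1)(j+2)/v(\xi)\rceil$. Take
$n_0>\sum_j2^{2-j}N_j$ and put $n_{j+1}=2n_j-4N_j$. Then
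\[
2^{-j}n_j=n_0-\sum_{i<j}2^{1-i}N_i>2^{2-j}N_j ,
\]
so $n_j>4N_j$ and the sequence $n_j$ is strictly increasing.

Let $G^{(0)}=G$ and $x_0=x$. Given $G^{(j)}$, free below $n_j$ over $\Lambda[x_j]$, apply
Lemma~\ref{lem:double} with $N=N_j$ and take the underived base change along
\[
\Lambda[x_j]/x_j^{N_j}\to\Lambda[x_{j+1}],\qquad x_j\mapsto\lambda_jx_{j+1}.
\]
The result $G^{(j+1)}$ is free below $n_{j+1}$ over $\Lambda[x_{j+1}]$. Put
$S=\colim_jG^{(j)}/(x_j-\xi_j)$.

Let $F_j\to G^{(j)}$ be a map from a free $\Lambda[x_j]$-module, generated in weights less than $n_j$,
which is bijective in those weights. The transition maps lift uniquely to maps $F_j\to F_{j+1}$, and
$\colim F_j=\colim G^{(j)}$. So $S=\colim_jF_j/(x_j-\xi_j)$ is a filtered colimit of free
$\Lambda$-modules, in each of which $1$ is part of a basis. Hence $S$ is faithfully flat.
\end{proof}

\subsection{Failure of flat descent}

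Let $E_r=\bF_p[u_1,v_1,\ldots,u_r,v_r]/(u_i^p,v_i^p)$, with the variables in weight $1$. Let
$P_m\in E_r$ be the weight $2m$ part of $\prod_i\sum_{a<p}(u_iv_i)^a/a!$. Thus $P_1=\sum_iu_iv_i$.

\begin{lemma}\label{lem:seed}
Let $z\in\Lambda$ satisfy $z^p=0$, let $0<v(\xi)<1$, and let $q>p$ be a power of $p$. Then there are a
countable faithfully flat $\Lambda$-algebra $S$ and a map $E_r\to S$, for some $r$, such that
$P_1\mapsto\xi^2z$ and $P_m\mapsto0$ for $p\leq m<q$.
\end{lemma}

\begin{proof}
Let $\Gamma_{<q}\subseteq\Gamma(\bF_p)$ be the Hopf subalgebra spanned by the $\gamma_m$ with $m<q$,
with $\gamma_m$ in weight $2m$. The rule $\gamma_m\mapsto P_m$ defines a ring map
$\Gamma_{<q}\to E_r$, and $E_{r+r'}=E_r\otimes E_{r'}$ as modules over this Hopf algebra. For $r=q$ the
map is injective, since the socle generator $\gamma_{q-1}$ has nonzero image. As $\Gamma_{<q}$ is
self-injective, $E_q=\Gamma_{<q}\oplus E'$ with $E'$ in positive weights. The tensor product of a free
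module with any module is free. So $E_{qn}$ is the sum of a free module and $E'^{\otimes n}$, and in
particular is free below $n$.

Take $n=n_0$ as in Proposition~\ref{prop:flatten}, and apply that proposition to the underived base
change of $E_{qn}$ along the map $\Gamma_{<q}\to\Lambda[x]$ which sends $\gamma_m$ to $(x^2z)^m/m!$ for
$m<p$ and to $0$ for $m\geq p$.
\end{proof}

\begin{construction}[Divided power classes]\label{const:classes}
For a complete intersection over $\bF_p$, derived de Rham cohomology is crystalline cohomology
\cite[Thm.~3.27]{bhatt}. So $\pi_0\dR$ is the ring of horizontal elements in the divided power
envelope, and the ring itself maps to $\pi_0\dR$ by taking $p$th powers. For $\bF_p[w]/w^p$ the element
$\gamma_m(w^p)$ is horizontal. By functoriality, any element $w$ with $w^p=0$ in any $\bF_p$-algebra
$S$ has classes $c_m(w)$ in the $S$-algebra $\pi_0\dR_S$. They satisfy
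\[
c_m(aw)=a^m\cdot c_m(w)\quad\text{for $a\in S$},\qquad c_m(P_1)=P_m\cdot1\quad\text{for $S=E_r$}.
\]
The first formula is checked in the envelope of $\bF_p[a,w]/w^p$. For the second, expand
$\gamma_m(\sum_iu_i^pv_i^p)$ and note that $\gamma_a(u_i^pv_i^p)=u_i^{pa}\gamma_a(v_i^p)$ vanishes for
$a\geq p$, because $(u_i^p)^p=0$ in the envelope.
\end{construction}

\begin{theorem}\label{thm:fpqc}
There is a countable faithfully flat algebra $S$ over $\Lambda=\OC/p$ such that neither $\dR$ nor
$\Prism$ has descent along $\Lambda\to S$.
\end{theorem}

\begin{proof}
Write $\Lambda=\OC^\flat/z^p$. The ring $\dR_\Lambda=A_{\mathrm{crys}}/p$ is the divided power envelope
of $(z^p)\subseteq\OC^\flat$, and it is free over $\Lambda$ on the classes $c_{pi}(z)$ for $i\geq0$.

For $n\geq1$ apply Lemma~\ref{lem:seed} with $q=p^{n+1}$ and $0<v(\xi)<1/(2q)$ to get an algebra $S_n$.
By Construction~\ref{const:classes}, the $n$ elements
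\[
c_{p^j}(\xi^2z)=\xi^{2p^j}c_{p^j}(z),\qquad1\leq j\leq n,
\]
map to zero in $\pi_0\dR_{S_n}$. Their product is a unit multiple of $\xi^{2m}c_m(z)$ with
$m=p+\cdots+p^n<q$, so it is nonzero.

Let $S$ be the tensor product over $\Lambda$ of all the $S_n$, which is countable and faithfully flat.
The kernel of $\dR_\Lambda\to\pi_0\dR_S$ has nonzero $n$th power for every $n$. This power lies in the
image of $\pi_0K^{\otimes n}$, where $K=\fib(\dR_\Lambda\to\dR_S)$. By Lemma~\ref{lem:gray}, $\dR$ does
not have descent along $\Lambda\to S$. Neither does $\Prism$, whose reduction modulo $p$ is $\dR$.
\end{proof}

\end{document}
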